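\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The critical balanced growth path]{Uniqueness and selection of the critical balanced growth path in a mean field game with knowledge diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all balanced growth paths of the Lucas--Moll mean field game when knowledge is subject to Brownian shocks. For every increasing, strictly concave learning function the growth rates fill an interval, each rate carries exactly one path, and the slowest path is the only critical one. This answers questions left open by Porretta and Rossi. We also find the sharp condition on the discount rate for existence. The proof rests on a comparison principle in which two paths are matched starting from their Pareto tails. For learning functions $\al_0s^\eta$ with small $\eta$ we prove in addition that every equilibrium with compactly supported initial distribution converges to the critical path.
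\end{abstract}

\maketitle

\section{Introduction}

\noindent An economy can grow indefinitely if its members experiment and copy from those who know more. Models of this mechanism are usually studied through their balanced growth paths (BGP), along which the distribution of knowledge keeps its shape and expands exponentially. Such a model predicts a growth rate only if one knows which paths exist and which of them is reached.

In the model of Lucas and Moll \cite{LM} an agent with knowledge $e^x$ devotes a fraction $s\in[0,1]$ of the time to learning and produces $(1-s)e^x$. At rate $\al(s)$ the agent meets a random partner, and adopts the partner's knowledge if it is higher. Between meetings $x$ performs a Brownian motion with diffusivity $\nu>0$, and production is discounted at rate $r>0$. The density $f$, the value function $V$ and the optimal learning time $S$ satisfy
\begin{subequations}\label{e:mfg}
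\begin{align}
f_t-\nu f_{xx}&=f\int_{-\infty}^x\al(S)f\,dy-\al(S)f\int_x^\infty f\,dy,\label{e:mfg1}\\
-V_t-\nu V_{xx}+rV&=\max_{s\in[0,1]}\Big\{(1-s)e^x+\al(s)\int_x^\infty[V(y,t)-V(x,t)]f(y,t)\,dy\Big\},\label{e:mfg2}
\end{align}
\end{subequations}
where $S$ is the maximiser. A BGP is a travelling wave of \eqref{e:mfg}, and its speed $\ga$ is the growth rate. It was conjectured in \cite{ABLLM,LM} that the long-time behaviour is described by a BGP with
\begin{equation}\label{e:crit}
\ga=2\Big(\nu\int_\R\al(S)f\,dx\Big)^{1/2}.
\end{equation}
Such a path is called \emph{critical}. For constant $\al$ it is the slowest wave of the Fisher--KPP equation \cite{KPP}.

For $\nu=0$, Burger, Lorz and Wolfram \cite{BLW} constructed BGPs with a prescribed Pareto tail. For $\nu>0$ they gave numerical evidence of existence. Critical BGPs were then constructed by Papanicolaou, Ryzhik and Velcheva \cite{PRV} for large $r$ and $\al(1)$, and by Porretta and Rossi \cite{PR} for $\al(1)>\nu$ and $r\ge2\sqrt{\nu\al(1)}$. The latter also showed that every BGP satisfies $2\nu<\ga<\min\{r,\nu+\al(1)\}$, and that all rates $\ga\ge2\sqrt{\nu\al(1)}$ in this range occur. The regime $\al(1)<\nu$, which has no BGPs, is studied in \cite{BNRR}.

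Two questions are left open in \cite{PR}, see the introduction and the remark after the main theorem there. Is the critical BGP unique? It was not even known whether the constructions of \cite{PRV} and \cite{PR} give the same path. And are there non-critical BGPs with $\ga<2\sqrt{\nu\al(1)}$? Porretta and Rossi conjecture that there are.

We answer both questions for all increasing, strictly concave $\al$ with $\al(1)>\nu$ (Theorem \ref{t:main}). There is a threshold $r_*\in(2\nu,2\sqrt{\nu\al(1)})$ such that BGPs exist if and only if $r>r_*$. Their growth rates then form an interval
\[
\ga_*\le\ga<\min\{r,\nu+\al(1)\},\qquad\text{where }\ga_*<r_*.
\]
Each rate carries exactly one BGP, and \eqref{e:crit} holds only for $\ga=\ga_*$. We also prove the convergence conjecture for $\al(s)=\al_0s^\eta$ with $\al_0>\nu$, $r\ge2\sqrt{\nu\al_0}$ and $\eta$ small (Theorem \ref{t:select}). To our knowledge this is the first result on convergence to a BGP for \eqref{e:mfg} with non-constant $\al$. The conjecture for general $\al$ is not proved here.

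The starting point is the idea of \cite{BLW} to treat the Pareto tail as a datum, to integrate the Boltzmann equation from infinity, and to recover $\ga$ afterwards. There it is used to construct solutions. We use it to compare them: seen from the tail, more learning makes the distribution more dispersed, and more dispersion makes learning more attractive. This monotonicity permits a sliding argument in the spirit of \cite{BN}, in which the sliding parameter multiplies the mass of the tail.

Section \ref{s:bgp} introduces the BGP system and its basic properties. The comparison principle and the classification are proved in Section \ref{s:main}, and convergence to the critical path in Section \ref{s:select}.

\section{Balanced Growth Paths}\label{s:bgp}

\noindent Replacing $(t,V,\al,r,\ga)$ by $(\nu t,\nu V,\al/\nu,r/\nu,\ga/\nu)$ we set $\nu=1$. The geometric Brownian motion used in \cite{BLW} adds a constant drift to $x$, and is covered by shifting $\ga$ and $r$ by $\nu$. We assume:
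\begin{enumerate}
\item[(A1)] $\al:[0,1]\to[0,\infty)$ is continuous, strictly increasing and strictly concave.
\end{enumerate}
A \emph{BGP} with rate $\ga>0$ is a classical solution of \eqref{e:mfg} of the form
\[
f=\phi(x-\ga t),\qquad V=e^{\ga t}v(x-\ga t),\qquad S=\sg(x-\ga t),
\]
where $\phi$ is a probability density with $\int e^x\phi<\infty$, $v\ge0$ and $0\le v'\le Ce^x$. This class contains the one used in \cite{PR}. Paths that differ by a time shift are identified.

\subsection{Preliminaries}

Let $s(I)$ be the maximiser of $1-s+\al(s)I$ over $[0,1]$. By (A1) it is unique, continuous and non-decreasing in $I\geq0$, with $s(0)=0$ and $s(\infty)=1$. We write
\begin{gather*}
w(x)=\int_x^\infty\phi,\qquad h=\frac\phi w,\qquad A=\al(\sg),\qquad R(x)=\int_{-\infty}^xA\phi,\qquad a=R(\infty),\\
p=v'=e^xq,\qquad B(x)=\int_x^\infty pw,\qquad I=e^{-x}B,\qquad G=\max_{s}\{(1-s)e^x+\al(s)B\}.
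\end{gather*}
As in \cite{BLW,PRV,PR} we work with the equation for the derivative of $v$. The BGP system is
\begin{subequations}\label{e:bgp}
\begin{align}
\phi'+\ga\phi&=Rw,\label{e:phi}\\
-q''+(\ga-2)q'+(r-1+Aw)q&=1-\sg,\qquad \sg=s(I).\label{e:q}
\end{align}
\end{subequations}
A \emph{wave} with parameters $r\ge\ga>0$ is a solution $(\phi,q,\sg)$ of \eqref{e:bgp} with $\phi$ as above and $q\ge0$ bounded. By \eqref{e:q}, $q'$ is then bounded too. The envelope theorem gives $G'=(1-\sg)e^x-Awp$, so the differential equation in \eqref{e:q} is equivalent to
\begin{equation}\label{e:U}
U'=(r-\ga)p,\qquad\text{where }U:=G+p'-\ga p.
\end{equation}

\noindent The next two lemmas are essentially contained in \cite{PR}. We include proofs since (A1) is weaker than the assumptions made there.

\begin{lem}\label{l:equiv}
BGPs correspond one-to-one to waves with $r>\ga$.
\end{lem}
\begin{proof}
For a BGP, \eqref{e:mfg1} reads $(\phi'+\ga\phi-Rw)'=0$, which gives \eqref{e:phi} because $\phi\in L^1$. By Fubini's theorem \eqref{e:mfg2} reads $(r-\ga)v=U$, which gives \eqref{e:q}. We have $q\not\equiv0$, since otherwise $\sg\equiv0$ and \eqref{e:q} fails. As $x\to-\infty$, $v$ converges and $v'\to0$. Hence $v''$ converges, necessarily to $0$, and $(r-\ga)v(-\infty)=\al(1)B(-\infty)>0$. Thus $r>\ga$. Conversely, for a wave with $r>\ga$ the function $v=U/(r-\ga)$ satisfies $v'=p$ and $v(-\infty)>0$, and defines a BGP.
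\end{proof}

\subsection{Properties of Solutions}

\begin{lem}\label{l:prop}
Every wave has the following properties.
\begin{enumerate}
\item[(i)] We have $\phi>0$ and $a\le\ga^2/4$. The function $h$ increases strictly from $0$ to the smaller root $\la$ of $\la(\ga-\la)=a$. Moreover $\la>1$ and $2<\ga<1+a<1+\al(1)$.
\item[(ii)] The function $q$ is positive and non-decreasing, and $I$ decreases strictly from $\infty$ to $0$. Moreover
\begin{equation}\label{e:tail}
B\ge\frac{pw}{\la-1},\qquad \lim_{x\to\infty}\frac wI=(r-1)(\la-1).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
The strong maximum principle gives $q>0$. It also gives $\phi>0$, because $\phi''+\ga\phi'+(R-Aw)\phi=0$. Hence $I'=-I-qw<0$, $I(-\infty)=\infty$ and $I(\infty)=0$. So $\sg$ is non-increasing from $1$ to $0$, and $0<a<\al(1)$.

By \eqref{e:phi} we have $\phi\le R/\ga$, so $h(-\infty)=0$, and
\begin{equation}\label{e:h}
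h'=h^2-\ga h+R,\qquad h''+(\ga-2h)h'=R'\ge0.
\end{equation}
There are arbitrarily negative points with $h'>0$, so $h'>0$ everywhere. Since $h$ does not blow up, it converges to a root of $h^2-\ga h+a$. It cannot reach the smaller root $\la$, because $0<h'\le h^2-\ga h+a$. Thus $h(\infty)=\la$, and $\int e^x\phi<\infty$ forces $\la>1$. Then $\ga\ge2\la>2$ and $1+a-\ga=(\la-1)(\ga-\la-1)>0$.

As $r>2$, the maximum principle holds for bounded solutions of \eqref{e:q}. Since $Aw$ is non-increasing and $1-\sg$ is non-decreasing, comparison with translates shows that $q$ is non-decreasing. Then $q(\infty)=1/(r-1)$. Both claims in \eqref{e:tail} follow from
\[
\frac{I(x)}{w(x)}=\int_x^\infty q(y)\exp\Big(\int_x^y(1-h)\Big)dy.\qedhere
\]
\end{proof}

\noindent The number $\la$ is the Pareto exponent of the distribution of $e^x$. A wave is critical if and only if $\la=\ga/2$.

\section{Existence and uniqueness of BGP solutions}\label{s:main}

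\noindent We first treat the two equations separately. We then compare waves, and finally construct them.

\subsection{The BGP-Boltzmann Equation with given Policy}

It is convenient to prescribe the policy as a function of the rank $u=1-w$. Let $M$ be the set of non-increasing functions $\tilde\sg:(0,1)\to[0,1]$. It is convex and compact in $L^1(0,1)$. For $\tilde\sg\in M$ put $\tilde R(u)=\int_0^u\al(\tilde\sg)$ and $a=\tilde R(1)$.

\begin{lem}\label{l:boltz}
Let $a>0$ and $\ga\ge2\sqrt a$. Then \eqref{e:phi} with $\sg=\tilde\sg(1-w)$ is solved by exactly one positive probability density with $w(0)=1/2$. The function $w\in C^2_{loc}$ depends continuously on $(\tilde\sg,\ga)$, $h$ increases to $\la$, and
\[
\mu w(1-w)\le\phi\le\min\{\la w,\sqrt{\al(1)}\,(1-w)\},\qquad\text{where }\mu>0,\ \mu^2+\ga\mu=a.
\]
\end{lem}
\begin{proof}
With $\phi=\tilde\phi(1-w)$ the equation becomes
\[
(\tilde\phi^2/2)'=(1-u)\tilde R-\ga\tilde\phi,\qquad\tilde\phi(0)=0.
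\]
The right-hand side is continuous and non-increasing in $\tilde\phi^2$. This gives existence, uniqueness, comparison and continuous dependence. By concavity $au\le\tilde R\le\min\{a,\al(1)u\}$. Hence $\mu u(1-u)$ is a subsolution, while $\la(1-u)$ and $\sqrt{\al(1)}\,u$ are supersolutions. Therefore $w'=-\tilde\phi(1-w)$ defines $w$ on all of $\R$. The claim on $h$ follows from \eqref{e:h} as before.
\end{proof}

\subsection{An Identity for the BGP-HJB Equation}

The Hamilton--Jacobi--Bellman (HJB) equation is of second order, so an agent is influenced by the whole tail above its position. The following lemma expresses this influence through a single integral.

\begin{lem}\label{l:E}
For every wave,
\begin{equation}\label{e:E}
E(x):=\int_x^\infty\big[(1-\sg(y))e^y+A(y)B(x)\big]\phi(y)\,dy=wU+p\phi+(r-\ga+a)B.
\end{equation}
Furthermore $E(x)/w(x)>\sup_{y\le x}G(y)$.
\end{lem}
\begin{proof}
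By \eqref{e:phi} and \eqref{e:U} the derivative of $wU+p\phi+(r-\ga+R)B$ equals $(AB-G)\phi=-(1-\sg)e^x\phi$. This function vanishes at $+\infty$ because $\la>1$. Hence
\[
\int_x^\infty(1-\sg)e^y\phi=wU+p\phi+(r-\ga+R)B.
\]
Adding $(a-R)B$ gives \eqref{e:E}. Adding instead $\int_x^\infty AB\phi=-RB+\int_x^\infty Rpw$ gives
\[
\int_x^\infty G\phi=wU+p\phi+(r-\ga)B+\int_x^\infty Rpw.
\]
Since $p$ increases, the last integral is at least $p\int_x^\infty Rw=p(\ga w-\phi)$. The average $\bar G:=w^{-1}\int_x^\infty G\phi$ therefore satisfies $\bar G\ge U+\ga p=G+p'>G$. It follows that $\bar G'=h(\bar G-G)>0$, and so $\bar G(x)>\sup_{y\le x}G(y)$. Finally $E\ge w\bar G$, because $B$ decreases.
\end{proof}

\subsection{A Comparison Principle}

\begin{thm}\label{t:comp}
Consider two waves with $\ga_1\ge\ga_2$, $r_1\ge r_2$ and $\la_1\ge\la_2$. Then equality holds in all three inequalities, and the waves agree up to translation.
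\end{thm}
\begin{proof}
Put $\beta=\ga_1-\ga_2\ge0$ and $\rho_i=r_i-\ga_i\ge0$. Since $\la_2\le\la_1\le\ga_1/2$, we have
\begin{equation}\label{e:par}
\rho_2-\rho_1\le\beta,\qquad a_1=\la_1(\ga_1-\la_1)\ge\la_2(\ga_1-\la_2)=a_2+\beta\la_2.
\end{equation}
Define
\[
k=\sup\big\{w_2(x_2)/w_1(x_1):\ I_1(x_1)=I_2(x_2)\big\}.
\]
We assume $k>1$ and derive a contradiction in the first four steps.

\subsubsection*{Matching the tails}
The quotient tends to $1$ as the common value of $I_i$ tends to $\infty$. By \eqref{e:tail} its limit is at most $1$ as this value tends to $0$. So the supremum is attained, and after translating both waves we have
\[
w_2(0)=kw_1(0),\qquad I_1(0)=I_2(0)=B_1(0)=B_2(0)=:b.
\]
Define $\tau:\R\to\R$ by $kw_1(\tau(x))=w_2(x)$. Then $\tau(0)=0$, the limit $\tau(-\infty)$ is finite, and
\[
\phi_2=k\phi_1(\tau)\tau',\qquad \tau'=h_2/h_1(\tau).
\]
If $I_1(x_1)=I_2(x)$, then $w_1(x_1)\ge w_2(x)/k$, that is $x_1\le\tau(x)$. Thus
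\begin{equation}\label{e:order}
I_2\ge I_1(\tau)\quad\text{and}\quad\sg_2\ge\sg_1(\tau)\quad\text{on }\R.
\end{equation}

\subsubsection*{The second wave is more dispersed}
Integrating from infinity we find
\[
a_2-R_2(x)=\int_x^\infty A_2\phi_2\ge k\int_{\tau(x)}^\infty A_1\phi_1\ge a_1-R_1(\tau(x)).
\]
Let $\Psi(x,y)=h_2(x)\big(y-\ga_1+R_1(\tau(x))/y\big)$. By \eqref{e:h}, the function $y=h_1(\tau)$ solves $y'=\Psi(x,y)$. By \eqref{e:par},
\[
h_2'-\Psi(x,h_2)=\beta h_2+R_2-R_1(\tau)\le\beta\la_2+a_2-a_1\le0.
\]
Since $h_2(-\infty)=0<h_1(\tau(-\infty))$, we obtain $h_2<h_1(\tau)$, that is $\tau'<1$, on $\R$. Consequently
\begin{equation}\label{e:sides}
\tau(x)\le x\quad\text{for }x\ge0,\qquad w_2(x)\le kw_1(x)\quad\text{for }x\le0.
\end{equation}
By \eqref{e:order} the function $I_2-I_1(\tau)$ has a minimum at $0$. At that point $b+p_2w_2=\tau'(b+p_1w_1)<b+p_1w_1$. Hence
\[
P:=p_1-kp_2\quad\text{satisfies}\quad P(0)>0.
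\]

\subsubsection*{The half-line $x>0$}
For $x>0$ we have $\sg_1(\tau(x))\le\sg_2(x)\le s(e^{-x}b)$, because $B_2(x)\le b$. The concave function $s\mapsto(1-s)e^x+\al(s)b$ is non-decreasing up to its maximiser $s(e^{-x}b)$. With \eqref{e:sides} this gives
\[
(1-\sg_2)e^x+A_2b\ge(1-\sg_1(\tau))e^{\tau}+A_1(\tau)b.
\]
Integration against $\phi_2=k\phi_1(\tau)\tau'$ yields $E_2(0)\ge kE_1(0)$. We subtract $E_1(0)$, divide by $w_1(0)$ and use \eqref{e:E}. At $x=0$ we get
\[
kU_2-U_1\ge(k-1)\frac{E_1}{w_1}+(p_1h_1-kp_2h_2)+(\rho_1+a_1-\rho_2-a_2)\frac b{w_1}.
\]
The middle term is positive. By \eqref{e:par} and \eqref{e:tail} the last term is at least $\beta(\la_2-1)kb/w_2\ge\beta kp_2$. Put $\Theta=kU_2-U_1-\beta kp_2$. By Lemma \ref{l:E} there is $\varepsilon>0$ such that
\begin{equation}\label{e:Theta}
\Theta(0)\ge(k-1)G_1(x)+\varepsilon\qquad\text{for all }x\le0.
\end{equation}

\subsubsection*{The half-line $x<0$}
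From \eqref{e:U}, \eqref{e:par} and $p_2'\ge p_2$ we obtain
\begin{align*}
P'&=\ga_1P-\Theta+kG_2-G_1,\\
\Theta'&=-\rho_1P+k\big[(\rho_2-\rho_1)p_2-\beta p_2'\big]\le-\rho_1P.
\end{align*}
Let $(x_*,0]$ be the maximal interval on which $P>0$. There $\Theta\ge\Theta(0)$, and by \eqref{e:sides}
\[
(B_1-B_2)'=p_2w_2-p_1w_1\le-w_1P<0.
\]
Hence $B_2\le B_1$ and $G_2\le G_1$ on this interval. Now \eqref{e:Theta} gives $P'\le\ga_1P-\varepsilon$, so that $P\ge\min\{P(0),\varepsilon/\ga_1\}$ on $(x_*,0]$. Thus $x_*=-\infty$, and this lower bound contradicts $P\le p_1\le Ce^x$.

\subsubsection*{Rigidity}
We have shown $k\le1$. So $I_2\ge I_1$ at points of equal rank, whence $\tilde\sg_2\ge\tilde\sg_1$ and $a_2\ge a_1$. By \eqref{e:par} it follows that $\beta=0$, $a_1=a_2$ and $\tilde\sg_1=\tilde\sg_2$. By Lemma \ref{l:boltz} we have $\phi_1=\phi_2$ and $\sg_1=\sg_2$ after a translation. If $r_1>r_2$, the maximum principle gives $q_1<q_2$ and so $I_1<I_2$. This contradicts $\sg_1=\sg_2$ at the point where $I_1=\max\{I:s(I)=1/2\}$. Hence $r_1=r_2$ and $q_1=q_2$.
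\end{proof}

\subsection{Classification for the Coupled System}

Following \cite{BLW} we prescribe information on the tail, here the ratio $\vt=\la/\ga$, and compute $\ga$ inside the fixed point map. Put $\vt_0=1/(1+\al(1))$.

\begin{lem}\label{l:exist}
Let $\al(1)>1$, $\vt\in(\vt_0,1/2]$ and $r\ge0$. Up to translation there is exactly one wave with $\la=\vt\ga$ and discount rate $\max\{r,\ga\}$. Its speed $\ga=\Gamma(\vt,r)$ is continuous in $(\vt,r)$ and strictly decreasing in $\vt$.
\end{lem}
\begin{proof}
For $\tilde\sg\in M$ set $\ga=\sqrt{a/(\vt(1-\vt))}$ and $\la=\vt\ga$. If $\la\le1$, put $T\tilde\sg\equiv1$. If $\la>1$, take $w$ from Lemma \ref{l:boltz} and put $\sg=\tilde\sg(1-w)$. Let $q\in W^{2,\infty}(\R)$ be the unique bounded solution of the linear equation in \eqref{e:q}, with $r$ replaced by $\max\{r,\ga\}$. Define $(T\tilde\sg)(1-w(x))=s(I(x))$.

\subsubsection*{Self-mapping}
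By the maximum principle $0\le q\le1$. So $I$ is finite and non-increasing, and $T\tilde\sg\in M$. As in Lemma \ref{l:prop}, $q$ is non-decreasing. It is positive unless $\tilde\sg\equiv1$.

\subsubsection*{Continuity}
Let $(\tilde\sg_n,\vt_n,r_n)\to(\tilde\sg,\vt,r)$, so that $\la_n\to\la$. It suffices to treat sequences with $\la_n>1$. Then $\la\ge1$, and $w$ and $q$ are defined for the limit as well. We have $w_n\to w$ in $C^2_{loc}$, and $\sg_n\to\sg$ almost everywhere by monotonicity. By compactness and uniqueness, $q_n\to q$ locally uniformly.

If $\la>1$, the monotonicity of $h_n$ gives $h_n\ge1+c$ on a fixed half-line, for some $c>0$ and all large $n$. Then $I_n\to I$ by dominated convergence. If $\la=1$, then $a=(1-\vt)/\vt<\al(1)$, so $q>0$. Since $h<1$, we have $\int_0^\infty e^xqw=\infty$, and $I_n\to\infty$ by Fatou's lemma. In both cases $T\tilde\sg_n\to T\tilde\sg$ in $L^1$.

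\subsubsection*{Existence}
Schauder's theorem gives a fixed point. If it had $\la\le1$, then $\tilde\sg\equiv1$ and $\la^2=\al(1)\vt/(1-\vt)>1$, which is absurd. So $\la>1$ and the fixed point is a wave.

\subsubsection*{Uniqueness}
Consider two such waves for the same $r$, with $\vt_1\ge\vt_2$ and $\ga_1\ge\ga_2$. By Theorem \ref{t:comp} they coincide. This proves uniqueness and strict monotonicity. Continuity of $\Gamma$ follows from uniqueness, the compactness of $M$ and the joint continuity of $T$.
\end{proof}

\begin{thm}\label{t:main}
Let {\rm(A1)} hold. If $\al(1)\le1$ there is no BGP. If $\al(1)>1$ there is $r_*\in(2,2\sqrt{\al(1)})$ such that BGPs exist if and only if $r>r_*$. For $r>r_*$ the following holds.
\begin{enumerate}
\item[(i)] There is exactly one critical BGP. Its rate $\ga_*\in(2,r_*)$ is continuous and strictly decreasing in $r$.
\item[(ii)] A BGP with rate $\ga$ exists if and only if $\ga_*\le\ga<\min\{r,1+\al(1)\}$, and it is unique.
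\item[(iii)] The Pareto exponent $\la$ is a strictly decreasing function of $\ga$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{l:prop} every wave has $\la>1$ and $2<\ga<1+\al(1)$. This proves the first claim and shows that $\la/\ga\in(\vt_0,1/2]$. By Lemma \ref{l:equiv} the BGPs are therefore exactly the waves of Lemma \ref{l:exist} with $\Gamma(\vt,r)<r$. Since $1/\vt<\Gamma(\vt,r)<1+\al(1)$, the map $\Gamma(\cdot,r)$ is a decreasing bijection from $(\vt_0,1/2]$ onto $[\Gamma(1/2,r),1+\al(1))$.

Put $r_*=\Gamma(1/2,0)$. Then $2<r_*=2\sqrt a<2\sqrt{\al(1)}$, where $a$ belongs to the corresponding wave. For $r\le r_*$ this same wave satisfies the conditions of Lemma \ref{l:exist}. So $\Gamma(\vt,r)\ge\Gamma(1/2,r)=r_*\ge r$, and there is no BGP.

If $r>r_*$, the inequality $\Gamma(1/2,r)\ge r_*$ would contradict Theorem \ref{t:comp}. Hence $\ga_*:=\Gamma(1/2,r)<r_*<r$. The same theorem shows that $\ga_*$ is strictly decreasing in $r$, and gives (iii).
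\end{proof}

\section{Knowledge diffusion selects the critical path}\label{s:select}

\noindent We now let $f_0$ be a continuous probability density with compact support. We write $W=\int_x^\infty f$, $\cA=\al(S)$, $\cR=\int_{-\infty}^x\cA f$ and $Q=e^{-x}V_x$. Then \eqref{e:mfg} takes the form
\begin{subequations}\label{e:dyn}
\begin{align}
&f_t=f_{xx}+(\cR-\cA W)f,\qquad f(\cdot,0)=f_0,\label{e:f}\\
&-Q_t-Q_{xx}-2Q_x+(r-1+\cA W)Q=1-S,\label{e:Q}\\
&S=s(J),\qquad J=\int_x^\infty e^{y-x}QW\,dy,
\end{align}
\end{subequations}
and $W_t=W_{xx}+\cR W$. An \emph{equilibrium} is a classical solution for all $t>0$ in which $Q$ is bounded and $f$ is a probability density, bounded and continuous on $\R\times[0,T]$ for each $T$. We do not assume that equilibria are unique.

For any $\al$, the critical path is the only candidate for the limit. Indeed, suppose that $\cR(\infty,t)\to a$ and that the median of $f$ is $\ga t+o(t)$, where $a$ and $\ga$ belong to a BGP. The maximum principle gives $W\le C\exp\big(-\ga x/2+\ga^2t/4+\int_0^t\cR(\infty,\cdot)\big)$. Evaluating at the median yields $a\ge\ga^2/4$, so the BGP is the one of Theorem \ref{t:main}(i).

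We prove convergence under the following assumption.
\begin{enumerate}
\item[(A2)] $\al(s)=\al_0s^\eta$ with $\al_0>1$ and $0<\eta\le1/2$, and $r\ge2\sqrt{\al_0}$.
\end{enumerate}
From now on $\phi,w,h,q,\sg,A,R,I$ and $\ga=2\la=2\sqrt a$ refer to the critical BGP.

\begin{thm}\label{t:select}
Let {\rm(A2)} hold. There is $\eta_0=\eta_0(\al_0,r)>0$ such that the following is true for $\eta\le\eta_0$. For every $f_0$ and every equilibrium there is a function $\xi(t)$ with $\xi(t)/t\to\ga_*$ and
\[
(f,Q,S)(\xi(t)+\cdot\,,t)\to(\phi,q,\sg)\qquad\text{locally uniformly as }t\to\infty.
\]
\end{thm}

\noindent We show that an error in the policy causes a comparable error in the shape of $f$, and that this causes a much smaller error in the policy. Throughout, $\eta$ is small, and the constants $c,C>0$, including those implied by $\asymp$, depend only on $\al_0$ and $r$. We write $x_\pm=\max\{\pm x,0\}$. The maximum principle gives $0\le Q\le1$. Since $s(I)=\min\{1,\al_0\eta I\}^{1/(1-\eta)}$, the values $s_i=s(I_i)$ satisfy
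\begin{equation}\label{e:elast}
s_i\le\al_0\eta I_i,\qquad|s_1-s_2|\le2\max\{s_1,s_2\}\Big|\log\frac{I_1}{I_2}\Big|,\qquad|\al(s_1)-\al(s_2)|\le2\al_0\eta\Big|\log\frac{I_1}{I_2}\Big|.
\end{equation}

\subsection{A Priori Estimates}

\begin{lem}\label{l:apriori}
Let $\omega=\min\{W,1-W\}$. Every equilibrium, and also the critical BGP, satisfies for $t\ge1$
\[
f\le C\omega\sqrt{\log(e/\omega)},\qquad J\ge cW^2,\qquad0\le\al_0-\cA\le C\eta\log\frac1{\eta W}.
\]
\end{lem}
\begin{proof}
By \eqref{e:f}, $f(\cdot,t)$ agrees up to a factor $e^{\pm\al_0}$ with the convolution of $f(\cdot,t-1)$ and the Gaussian of variance $2$. A Gaussian density is a concave function of its tail probability $u$. This function is symmetric about $1/2$ and at most $Cu\sqrt{\log(e/u)}$. Jensen's inequality gives the first bound. It follows that $\sqrt{\log(e/W)}$ is $C$-Lipschitz in $x$, so $W(x+1,t)\ge cW(x,t)^2$.

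Let $N(t)=\int_\R e^xQW\,dx$. The equations for $Q$ and $W$ give
\[
N'=\int e^x\big[(r+\cA W+\cR)Q-(1-S)\big]W\,dx\le(r+\al_0)N.
\]
We have $N>0$, since otherwise $Q$ and $S$ would both vanish at all later times. Define $x_0$ by $e^{x_0}=2\al_0\eta e^{r+\al_0}N(t)$. As $J\le e^{-x}N$, we have $S\le1/2$ on $[x_0,\infty)\times[t,t+1]$. The Feynman--Kac formula for \eqref{e:Q} then gives $Q(x,t)\ge c$ for $x\ge x_0$, and so $J\ge cW(x+1,t)\ge cW^2$ there. For $x\le x_0$ we have $e^xJ\ge N-e^{x_0}\ge e^{x_0}$, so $J\ge1$. The bound on $\cA$ follows from the formula for $s$.
\end{proof}

\begin{lem}\label{l:wave}
The function $g=R/h-\la=\la+\phi'/\phi$ decreases strictly to $0$. Translate the critical BGP so that $g(0)=\la$. Then:
\begin{enumerate}
\item[(i)] $c\le w(0)\le1-c$, $\phi\asymp w(1-w)$, and $w(y)\le Cw(x)e^{-(1+c)(y-x)}$ for $y\ge x\ge0$;
\item[(ii)] $I\asymp we^{x_-}$, and $q$, $\sg$ and $Aw$ are $C$-Lipschitz;
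\item[(iii)] $h'/h\le C(1+x_+)^{-2}$ on $\R$, and $-g'\ge c(1+x_+)^{-2}$ for $x\ge-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\psi=e^{\la x}\phi$ solves $\psi''=(a-R+Aw)\psi$, and $g=\psi'/\psi$. Hence $(\psi^2g')'=(A'w-2A\phi)\psi^2$, which gives
\begin{equation}\label{e:g}
-\psi^2g'\ge2\int_{-\infty}^xA\phi\psi^2>0.
\end{equation}
Also $g(\infty)=a/\la-\la=0$, and $g=\la$ exactly at the maximum of $\phi$. By Lemma \ref{l:apriori}, $\tilde R(u)\to\al_0u$ uniformly as $\eta\to0$. The proof of Lemma \ref{l:boltz} shows that $w$ converges in $C^2_{loc}$ to the critical Fisher--KPP wave, for which $h$ increases strictly to $\sqrt{\al_0}>1$. Together with the bounds of that lemma this proves (i).

By (i) we have $I\le Cwe^{x_-}$ and $\int e^xqw\le C$. The preceding proof then gives $q\ge c$ on $[0,\infty)$, and hence the lower bound for $I$. Thus $|I'|/I\le C$, and (ii) follows from \eqref{e:elast} and \eqref{e:q}.

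The function $z=e^{\la x}w$ satisfies $0\le z''=(a-R)z\le\al_0wz$, and $z(-1)\asymp z'(-1)\asymp1$. By Gronwall's lemma $z'\asymp1$ and $z\asymp1+x_+$ on $[-1,\infty)$. There $h\asymp1$, $h'\le(\la-h)^2=(z'/z)^2$ and $\psi=hz\le C(1+x_+)$. With \eqref{e:g} this proves (iii) for $x\ge-1$. For $x\le-1$ we use $h'/h\le R/h\le C$.
\end{proof}

\subsection{The Shape of the Distribution}

We again compare at equal rank. Define $X(x,t)$ by $W(X,t)=w(x)$, and put
\[
m=\frac{f(X,t)}{\phi(x)}=\frac1{X_x},\qquad \hat A=\cA(X,t)-A(x),\qquad \ell=\frac1h\int_{-\infty}^x\hat A\phi.
\]
The use of the slope at a given level as the unknown goes back to \cite{KPP,FM}. From $X_t=W_t/f$ and differentiation in $x$ we obtain
\begin{align}
X_t&=-m_x-(g-\la)m+(g+\la+\ell)/m,\label{e:X}\\
m_t&=m^2m_{xx}+bm_x+g'm(m^2-1)-\ell_xm,\qquad b:=(g-\la)m^2+g+\la+\ell.\label{e:m}
\end{align}
Lemmas \ref{l:apriori} and \ref{l:wave} give $m\le C\sqrt{1+|x|}$ for $t\ge1$. So $X(0,t)-X(x,t)\ge c\sqrt{|x|}-C$ for $x\le0$. As $e^xJ$ is non-increasing in $x$ and $J(X(0,t),t)\ge c$, we conclude that
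\begin{equation}\label{e:Lambda}
S(X,t)=\sg(x)=1\qquad\text{for }x\le-\Lambda,\quad\text{where }\Lambda=C\log^2(1/\eta).
\end{equation}
We take $\eta$ so small that $2\eta^{1/3}\Lambda^2\le1$.

\begin{lem}\label{l:shape}
There is $c_0=c_0(\al_0,r)>0$ with the following property. Let $0<\de\le2\eta^{1/3}$, and suppose that $|\hat A|\le c_0\de(1+x_+^3)$ on $\R$ for all large $t$. Then for all large $t$
\begin{equation}\label{e:Xx}
X_x\le1+4\de\quad\text{for }x\ge0,\qquad|X_x-1|\le4\de(1+x_-)\quad\text{for }|x|\le\frac1{8\de},
\end{equation}
and $\big|\frac d{dt}\int_0^1X\,dx-\ga\big|\le C\de$.
\end{lem}
\begin{proof}
We have $\ell=0$ for $x\le-\Lambda$, and $\ell_x=w\hat A-\ell h'/h$. Hence for large $t$
\[
|\ell|\le Cc_0\de,\qquad|\ell_x|\le Cc_0\de(1+x_+)^{-2}.
\]
In particular $b\ge1$ for $x\le0$. Let $\chi\in C^2(\R)$ satisfy $\chi=1$ on $[0,\infty)$, $\chi'=-\kappa$ on $(-\infty,-1]$ and $0\le\chi''\le2\kappa$. By Lemma \ref{l:wave}(iii) we can fix first $\kappa\le1$ and then $c_0$ so small that $|\ell|\le\de/2$ and
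\begin{equation}\label{e:slack}
|\ell_x|\le\frac{\kappa\de}4\quad\text{on }\R,\qquad\de\chi''+|\ell_x|\le\frac\de2|g'|\quad\text{for }x\ge-1.
\end{equation}

\subsubsection*{Upper bound}
Choose $x_1\ge1/\de$ with $g(x_1)\le\de/4$. Let $\overline m=1+\de\chi(x)+\varepsilon\chi(x_1-x)$, where $0<\varepsilon\le\de$ is so small that $2\varepsilon\le\de|g'|/4$ on $[x_1,x_1+1]$. Since $\overline m$ grows linearly, the points with $m\ge\overline m$ lie in a fixed compact set. Suppose that $m/\overline m$ has a spatial maximum at such a point. There $m^2-1\ge\de m^2$, and \eqref{e:m} gives
\[
\frac{m_t}m\le m^2\big(\overline m''-\de|g'|\big)+b\,\frac{\overline m'}{\overline m}+|\ell_x|.
\]
We have $b\overline m'\le0$, because $b\le m^2(2g-\de/2)\le0$ if $x\ge x_1$. On $[-\Lambda,-1]$ we have $\overline m\le3$, so $b\overline m'/\overline m\le-\kappa\de/3$. By \eqref{e:slack}, in every case $m_t/m\le-\de|g'|/4$. Hence $\max(m/\overline m)$ decays exponentially as long as it is at least $1$, and $m\le\overline m$ for large $t$.

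\subsubsection*{Lower bound}
Let $\underline m=1-\de\chi-\zeta$, where $\zeta=Ke^{-\mu(x+\mu t)}$ and $\mu=\de/4$. Up to a factor $e^{\pm\al_0t}$, $f$ is the solution of the heat equation with the compactly supported datum $f_0$. Therefore $f/W\to\infty$, and so $m\to\infty$, as $x\to\infty$, locally uniformly in $t$. We fix a large initial time and choose $K$ so that $m>\underline m$ at that time. If this inequality fails later, there is a first contact point. At this point $0<m\le1-\de$ and $b\ge\la(1-m^2)+\ell\ge2\mu$. Thus
\[
(m-\underline m)_t\ge\mu(b-2\mu)\zeta+\de b|\chi'|+m\big(\de|g'|-\de\chi''-|\ell_x|\big)>0
\]
by \eqref{e:slack}, which is impossible.

\subsubsection*{End of the proof}
For large $t$ we have obtained $m\le1+2\de(1+x_-)$ for $x\le1/\de$, and $m\ge1-2\de(1+x_-)$ for $x\ge-1/\de$. This gives \eqref{e:Xx}. The last claim follows by integrating \eqref{e:X} over $[0,1]$.
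\end{proof}

\subsection{Convergence of the Coupled System}

\begin{proof}[Proof of Theorem \ref{t:select}]
We use the representation
\begin{equation}\label{e:J}
J(X(x,t),t)=\int_x^\infty e^{X(y,t)-X(x,t)}\,X_x(y,t)\,Q(X(y,t),t)\,w(y)\,dy.
\end{equation}
By Lemma \ref{l:apriori}, $|\hat A|\le C\eta\log(1/\eta)(1+x_+)$. So Lemma \ref{l:shape} applies with $\de=\eta^{1/3}$. For large $t$ and $x\ge-\Lambda$, \eqref{e:Xx}, \eqref{e:J} and Lemma \ref{l:apriori} then give
\begin{equation}\label{e:rough}
cw^2e^{x_-}\le J(X,t)\le Cwe^{x_-},\qquad\Big|\log\frac{J(X,t)}{I(x)}\Big|\le C(1+x_+).
\end{equation}
Define
\[
D=\limsup_{t\to\infty}\ \sup_{x\ge-\Lambda}\frac1{1+x^2}\min\Big\{1,\Big|\log\frac{J(X,t)}{I(x)}\Big|\Big\}\in[0,1].
\]
Take $d\in(D,2]$ and put $\de=\eta^{1/3}d$. We show that $D\le C\de$. All estimates below hold for large $t$.

\subsubsection*{The policy}
From \eqref{e:elast}, \eqref{e:Lambda} and \eqref{e:rough} we obtain, for all $x$,
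\begin{equation}\label{e:policy}
\begin{split}
|\hat A|&\le C\eta\Lambda^2d\,(1+x_+^3)\le c_0\de(1+x_+^3),\\
|S(X,t)-\sg(x)|&\le Cd\,(\eta we^{x_-})^{1/3}(1+|x|)^3\le C\de e^{x_-/2}.
\end{split}
\end{equation}
So Lemma \ref{l:shape} applies with the present $\de$. Put $\xi(t)=X(0,t)$. For $\tau\ge0$ and $|x|\le1/(8\de)$ the lemma gives
\begin{equation}\label{e:shift}
|X(x,t+\tau)-\xi(t)-\ga\tau-x|\le C\de(1+\tau+x^2).
\end{equation}

\subsubsection*{The value function}
Let $\Omega(y,\tau)=1+\tau+y^2+e^{-y/2}$, and let a check denote evaluation at $(\xi(t)+\ga\tau+y,\,t+\tau)$. We claim that
\[
|\check\cA\check W-(Aw)(y)|+|\check S-\sg(y)|\le C\de\,\Omega(y,\tau).
\]
This is trivial if $\de\Omega\ge c$. Otherwise, by \eqref{e:shift}, $\xi(t)+\ga\tau+y=X(x,t+\tau)$ for some $x$ with $|x-y|\le C\de\Omega\le1$. The claim then follows from \eqref{e:policy} and Lemma \ref{l:wave}(ii).

By \eqref{e:q} and \eqref{e:Q} the bounded function $Z=\check Q-q(y)$ satisfies
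\[
\big|-Z_\tau-Z_{yy}+(\ga-2)Z_y+(r-1+\check\cA\check W)Z\big|\le C\de\,\Omega.
\]
Along the associated diffusion the expectation of $e^{-y/2}$ grows at the rate $(\ga-2)/2+1/4$, which is less than $r-1-3/4$. The Feynman--Kac formula therefore gives $|Z(y,0)|\le C\de\,\Omega(y,0)$. With \eqref{e:shift}, and the trivial bound where $\de\Omega\ge c$, we get
\begin{equation}\label{e:Qq}
|Q(X(y,t),t)-q(y)|\le C\de\,\Omega(y,0)\qquad\text{for all }y.
\end{equation}

\subsubsection*{Contraction}
Let $y\ge x\ge-\Lambda$. By \eqref{e:Xx}, \eqref{e:Qq} and $\de\Lambda^2\le1$, the integrand in \eqref{e:J} differs from $e^{y-x}q(y)w(y)$ by at most
\[
C\de\big(x^2+\Omega(y,0)\big)\,e^{y-x+4\de(y_+-x_+)}\,w(y).
\]
For $y\ge1/(8\de)$ this uses only the first inequality in \eqref{e:Xx}, since there $\de\Omega\ge1$. We integrate in $y$ and apply Lemma \ref{l:wave}(i),(ii). The result is
\[
|J(X,t)-I(x)|\le C\de(1+x^2)\,we^{x_-}\le C\de(1+x^2)I(x).
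\]
Hence $D\le C\eta^{1/3}d$. Letting $d\downarrow D$ shows that $D=0$ if $C\eta^{1/3}<1$.

All estimates above therefore hold with arbitrarily small $\de$. So $m\to1$ and $X(x,t)-\xi(t)\to x$ locally uniformly, and $\xi(t)/t\to\ga$. Together with \eqref{e:policy} and \eqref{e:Qq} this proves the theorem.
\end{proof}

\section{Conclusion}

\noindent With knowledge diffusion, the balanced growth paths of the Lucas--Moll model form a single curve, parametrised by the growth rate or by the Pareto exponent. The curve ends at a unique critical path, so \eqref{e:crit} determines one growth rate in terms of $\al$, $r$ and $\nu$. We have proved that this rate is selected from compactly supported data for power learning functions with a small exponent. The bound $\eta_0$ is not explicit. Convergence for general learning functions remains open, as does the sublinear correction to the position $\xi(t)$.

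\begin{thebibliography}{9}

\bibitem{ABLLM} Y.~Achdou, F.~J. Buera, J.-M. Lasry, P.-L. Lions and B.~Moll. Partial differential equation models in macroeconomics. \emph{Phil. Trans. R. Soc. A} 372 (2014), 20130397.

\bibitem{BN} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{BNRR} H.~Berestycki, A.~Novikov, J.-M. Roquejoffre and L.~Ryzhik. Diffusion of knowledge and the lottery society. Preprint, 2024.

\bibitem{BLW} M.~Burger, A.~Lorz and M.-T. Wolfram. Balanced growth path solutions of a Boltzmann mean field game model for knowledge growth. \emph{Kinet. Relat. Models} 10 (2017), 117--140. arXiv:1602.01423.

\bibitem{FM} P.~C. Fife and J.~B. McLeod. A phase plane discussion of convergence to travelling fronts for nonlinear diffusion. \emph{Arch. Rational Mech. Anal.} 75 (1981), 281--314.

\bibitem{KPP} A.~N. Kolmogorov, I.~G. Petrovskii and N.~S. Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bull. Univ. \'Etat Moscou, S\'er. Int. A} 1 (1937), 1--25.

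\bibitem{LM} R.~E. Lucas and B.~Moll. Knowledge growth and the allocation of time. \emph{J. Polit. Econ.} 122 (2014), 1--51.

\bibitem{PRV} G.~Papanicolaou, L.~Ryzhik and K.~Velcheva. Traveling waves in a mean field learning model. \emph{Nonlinearity} 34 (2021), 6799--6842.

\bibitem{PR} A.~Porretta and L.~Rossi. Traveling waves for a nonlocal KPP equation and mean-field game models of knowledge diffusion. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 39 (2022), 947--1007. arXiv:2010.10828.

\end{thebibliography}

\end{document}
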